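\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ee}{\mathrm{e}}

\title{Stochastic Hypergraph Matching with Commitment:\\
A Tight Factor of Two in Large Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\allowdisplaybreaks

\begin{abstract}
Each edge of a weighted $k$-uniform hypergraph is present independently with a
known probability. An algorithm probes edges one at a time and must add every
edge it finds to its matching. It is compared with an omniscient algorithm that
sees the whole hypergraph. Greedy probing attains the ratio $1/k$, and Costello,
Tetali and Tripathi showed that for graphs the probabilities can be used to do
better. We show that in large markets, where the expected codegrees are
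polynomially small, the dependence on $k$ disappears: a polynomial-time
algorithm attains $1/2-\epsilon$ for every $k$, with arbitrary weights and no
regularity assumption. The constant is optimal. As the codegrees vanish, the
best possible ratio is $1/2+(1+o(1))\sqrt{\ln k/(12k)}$.
\end{abstract}

\section{Introduction}

In many barter markets a proposed exchange must be tested before it can take
place, and an exchange that passes its test is carried out. Chen et
al.~\cite{CIKMR} modelled this as a probing problem on a random graph. Costello,
Tetali and Tripathi~\cite{CTT} asked how much this commitment costs in
comparison with an omniscient planner. For unweighted graphs they improved the
greedy ratio $1/2$ to $0.573$ by using the edge probabilities, and showed that
no algorithm beats $0.898$.

We study the same question when an exchange involves $k$ parties and carries a
weight. The possible exchanges are the edges of a $k$-uniform hypergraph, and
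edge $e$ is present with a known probability $p_e$. Probing in order of
decreasing weight attains $1/k$. Without further assumptions, the best ratio
does tend to zero with $k$ (Remark~\ref{rem:plane}).

We consider \emph{large markets}, in which any two particular participants are
unlikely to share a feasible exchange. Let
\[
 L=\max_u\sum_{e\ni u}p_e,\qquad
 \delta=\max_{u\ne v}\sum_{e\ni u,v}p_e,\qquad
 \Delta=\min\{2^k,\ k(1+L)\}.
\]
We call $\delta$ the \emph{codegree} of the instance. For a simple graph it is
the largest edge probability. Small codegree is our only assumption. Degrees,
probabilities and weights may vary arbitrarily across the hypergraph.

\subsection{Our Results}

In a large market, commitment costs essentially at most a factor of two,
whatever the size of the exchanges.

\begin{theorem}\label{thm:main}
For every $\epsilon>0$ there are a constant $C$ and a randomized polynomial-time
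algorithm with the following property. For every $k\ge2$, the algorithm attains
a competitive ratio of at least $1/2-\epsilon$ on all weighted $k$-uniform
instances with $\delta\le\Delta^{-C}$.
\end{theorem}

The condition does not involve the number of vertices. When the expected degrees
are polynomial in $k$, it asks for inverse polynomial codegree. The condition
$\delta\le2^{-Ck}$ suffices for all degrees.

The constant $1/2$ is optimal, and we also determine the next term. Let $c_k$ be
the limit, as $\delta_0\to0$, of the best competitive ratio attainable on
weighted $k$-uniform instances of codegree at most $\delta_0$. Here algorithms
may be adaptive and use unlimited time.

\begin{theorem}\label{thm:sharp}
We have $c_k>1/2$ for every $k\ge2$, and as $k\to\infty$,
\[
 c_k=\frac12+(1+o(1))\sqrt{\frac{\ln k}{12k}}\,.
\]
The lower bounds are attained in polynomial time. The upper bound holds for
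unweighted Erd\H{o}s--R\'enyi hypergraphs.
\end{theorem}

So, to this order, neither weights nor inhomogeneity make commitment more costly
than it is in the uniform random hypergraph. These results are of interest for
$k\ge3$. They do not narrow the gap in~\cite{CTT} for graphs with arbitrary
probabilities. Our exponent, $C=O(\epsilon^{-3}\log(1/\epsilon))$, is large and
has not been optimized.

\subsection{Previous Work}

\textbf{Matching with Commitment in Graphs:} Gamlath, Kale and
Svensson~\cite{GKS} obtained $1-1/\ee$ for weighted bipartite graphs. Their
linear program imposes, at every vertex, the constraints of the sampling lemma
of~\cite{CTT}. For bipartite graphs the ratio has since reached $0.698$ with
weights~\cite{PT} and $0.705$ without~\cite{CHS}. For weighted general graphs
see~\cite{FTWWZ,MM}.

\textbf{Stochastic Set Packing and Prophet Inequalities:} Bansal et
al.~\cite{BGLMNR} extended the probing problem to hypergraphs and gave a
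$2k$-approximation of the best adaptive algorithm. The factor was later reduced
to $k+1$; see~\cite{AW}. Random-order contention resolution gives the ratio
$(1-\ee^{-k})/k$ against a linear program, and slightly more for
hypergraphs~\cite{MMZ,MNV}. When an adversary chooses the order, Fotakis,
Platanos and Tolias~\cite{FPT} show that a loss of $\Omega(k/\log k)$ is
unavoidable on general instances. We know of no earlier guarantee independent of
$k$ for inhomogeneous instances, even with vanishing codegree.

\begin{remark}\label{rem:plane}
Some polynomial bound on the codegree is necessary in Theorem~\ref{thm:main}.
Take the lines of an affine plane of order $k$, with unit weights and $p_e=1/k$.
Then $\delta=1/k$ and $\Delta\le2k+1$. After one success only parallel lines are
available, so every algorithm collects at most $2$ in expectation. The
omniscient algorithm chooses the best of $k+1$ parallel classes and collects
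$\Theta(\log k/\log\log k)$.
\end{remark}

\textbf{Greedy Algorithms in Random Structures:} In an Erd\H{o}s--R\'enyi graph
of large average degree, the greedy algorithm finds an independent set of about
half the maximum size~\cite{GM,Frieze}, and local algorithms do no
better~\cite{RV}. Our upper bound is an instance of this phenomenon and follows
Frieze's method~\cite{Frieze}. Theorem~\ref{thm:main} shows that, for hypergraph
matching, the factor of two survives arbitrary weights and inhomogeneity. It is
also an offline result: in these random hypergraphs, almost half of the expected
optimum can be found in polynomial time. In the worst case the problem is
NP-hard to approximate within $\Omega(k/\log k)$~\cite{HSS}.

\subsection{Informal Description of the Proof Technique}

Let $q_e$ be the probability that $e$ belongs to the optimal matching. As
in~\cite{CTT}, the urgency of an edge is measured by $r_e=q_e/p_e$. To match $e$
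with probability $q_e/2$, we must probe it while its vertices are all free with
probability at least $r_e/2$. So we need to know that urgent edges do not crowd
one another.

Constraints at single vertices cannot show this. In the complete hypergraph with
$L=1$, the vector $(1-1/\ee)p$ satisfies all the constraints of~\cite{CTT,GKS}
and covers a constant fraction of the vertices. Yet no algorithm covers more
than a fraction $O(\log k/k)$, by Lemma~\ref{lem:online}.

We use entropy instead. A matching that is contained in a random hypergraph must
be quite random itself, and the more so the larger the $r_e$ are. On the other
hand, intersecting edges exclude each other, and this costs entropy. Comparing
the two effects gives a convex constraint for \emph{every set of edges}. Roughly,
it says that the average congestion in the set is at most twice the average of
$1+\ln(1/r_e)$.

Every set therefore contains an edge of low congestion, which can afford to be
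probed last. Removing such edges a slice at a time produces a schedule. We carry
out the schedule by adapting the martingale rounding of Blikstad, Svensson,
Vintan and Wajc~\cite{BSVW}. The new ingredients are the entropy relaxation and
the schedule extracted from it.

\section{Preliminaries}

\subsection{The Model}

We are given a vertex set $V$ and a family $E$ of $k$-element subsets of $V$.
Each $e\in E$ has a probability $p_e>0$ and a weight $w_e\ge0$. Smaller edges
can be padded with private vertices. The random hypergraph $G$ contains each $e$
independently with probability $p_e$. A vertex is \emph{free} if it is not yet
matched. An algorithm may probe an edge whose vertices are all free, and if the
edge is in $G$, it joins the matching.

Let $\OPT$ be the expected maximum weight of a matching in $G$. An algorithm
attains the competitive ratio $c$ on an instance if the expected weight of its
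matching is at least $c\cdot\OPT$.

\subsection{Definitions}

For $x\in\mathbb{R}_{\ge0}^E$, write $x(u)=\sum_{e\ni u}x_e$ and
$|x|=\sum_ex_e$. For $F\subseteq E$, the vector $x_F$ agrees with $x$ on $F$ and
vanishes elsewhere. Logarithms are natural, and $h$ is the binary entropy
function. On $[0,1]$ define
\[
 \psi(t)=t+(1-t)\ln(1-t),\qquad
 \varphi(t)=\frac{\psi(t)}t=\sum_{j\ge1}\frac{t^j}{j(j+1)}\,.
\]
The function $\psi$ is convex, $\varphi(t)/t$ is nondecreasing, and
\begin{equation}\label{eq:phi}
 t/2\le\varphi(t)\le(t+t^2)/2\le t,\qquad
 \psi(\rho t)\le\rho^2\psi(t)\quad(0\le\rho\le1).
\end{equation}
We also use the decreasing function
\begin{equation}\label{eq:B}
 B(r)=h(r)/r=\ln(1/r)+1-\varphi(r)\qquad(0<r\le1).
\end{equation}
Put $b_e(x_e)=p_eh(x_e/p_e)=x_eB(x_e/p_e)$. This is concave in $x_e$, and
$b_e(0)=0$.

The \emph{entropy relaxation} $\cP$ is the set of vectors $x$ such that
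$0\le x_e\le p_e$ for all $e$, $x(u)\le1$ for all $u$, and
\begin{equation}\label{eq:P}
 \sum_{u\in V}\psi(x_F(u))\le\sum_{e\in F}b_e(x_e)
 \qquad\text{for every }F\subseteq E.
\end{equation}
It is convex, and it is closed under setting coordinates to zero.

\subsection{Scheduling Technique}\label{sec:schedule}

Fix $x\in\cP$. In this section we ignore the edges with $x_e=0$ and write
$r_e=x_e/p_e$. Think of $s_e\in[0,1]$ as the fraction of edge $e$ that has not
yet been scheduled.

\begin{lemma}\label{lem:peel}
Let $s\in[0,1]^E$ be nonzero and put $Y_u=\sum_{e\ni u}s_ex_e$. Some edge $e$
with $s_e>0$ satisfies
\begin{equation}\label{eq:peel}
 \sum_{u\in e}\varphi(Y_u)\le\frac{B(r_e)}{2-s_e}\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $F=\{e:s_e>0\}$ and $X_u=x_F(u)\ge Y_u$. Since $(2X_u-Y_u)Y_u\le X_u^2$ and
$\varphi(t)/t$ is nondecreasing, we have $(2X_u-Y_u)\varphi(Y_u)\le\psi(X_u)$.
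By \eqref{eq:P},
\[
 \sum_{e\in F}x_e(2-s_e)\sum_{u\in e}\varphi(Y_u)
 =\sum_u(2X_u-Y_u)\varphi(Y_u)\le\sum_{e\in F}x_eB(r_e).
\]
So \eqref{eq:peel} holds for some $e\in F$. \qed
\end{proof}

Let $J=100k$ and start with $s_e=1$ for all $e$. While $s\ne0$, choose an edge
$e$ as in Lemma~\ref{lem:peel}, put the \emph{slice} $(e,Js_e)$ at the
\emph{front} of a list, and decrease $s_e$ by $1/J$. The final list is the
\emph{schedule}. We write $\tau<\sigma$ if slice $\tau$ comes before slice
$\sigma$, and we say that a slice contains the vertices of its edge.

Given a target ratio $c\in[1/2,2/3]$ and a slice $\sigma=(e,j)$, define
\[
 y_\sigma=\frac{cx_e}J,\qquad
 a_u(\sigma)=1-\sum_{\tau<\sigma,\ \tau\ni u}y_\tau,\qquad
 \pi_\sigma=\frac{y_\sigma}{p_e\prod_{u\in e}a_u(\sigma)}\,.
\]
We want slice $\sigma$ to match $e$ with probability $y_\sigma$. Then
$a_u(\sigma)\ge1/3$ is the probability that $u$ is free at $\sigma$. If the
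vertices were independent, we would have to probe $e$ at $\sigma$ with
probability $\pi_\sigma$ when it is available. An edge can be probed only once.
We therefore call $c$ \emph{admissible} for $k$ if $\sum_j\pi_{(e,j)}\le1$ for
every edge of every schedule constructed in this way.

\begin{lemma}\label{lem:budget}
Write $c=1/2+\eta$.
\begin{enumerate}
\item[(i)] If $0\le\eta\le1/(400k)$, then $c$ is admissible.
\item[(ii)] Fix $\zeta\in(0,1)$ and let $\eta=\zeta\sqrt{\ln k/(12k)}$. Then $c$
is admissible for all sufficiently large $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an edge $e$ and write $r=r_e$ and $B=B(r)$. We first bound
\[
 T=\frac rJ\sum_{j=1}^J\exp\Bigl(\frac B{2-j/J}\Bigr).
\]
Let $g(B)=2(1-\ee^{-B/2})/B$, which is decreasing with $g(0)=1$. We use
$1/(2-s)\le(1+s)/2$ on $[0,1]$, compare the sum with an integral, and apply
\eqref{eq:B}. This gives
\begin{equation}\label{eq:T}
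 T\le r\ee^B\bigl(g(B)+1/J\bigr)=\ee^{1-\varphi(r)}\bigl(g(B)+1/J\bigr).
\end{equation}
Consider the product $\ee^{1-\varphi(r)}g(B)$.
\begin{itemize}
\item If $r\le1/2$, then $B\ge\ln4$ and the product is at most $\ee/\ln4<1.961$.
\item If $1/2\le r\le2/3$, then $B>0.95$ and it is at most $2g(0.95)<1.6$.
\item If $r\ge2/3$, it is at most $\sqrt3$.
\end{itemize}
As $\ee/J<0.014$, we always have $T\le1.98$.

Next let $\mu=c(1/3-c/2)\ge0$. Since $c^{j-1}\le2/(j+1)$ for all $j\ge1$, a
comparison of power series gives
\begin{equation}\label{eq:log}
 -\ln(1-cY)\le2c\,\varphi(Y)-\mu Y^2\qquad(0\le Y\le1).
\end{equation}
Let $Y_u$ be the loads in Lemma~\ref{lem:peel} at the moment when $\sigma=(e,j)$
was chosen. Then $a_u(\sigma)\ge1-cY_u$, and
$\sum_{u\in e}\varphi(Y_u)\le\min\{k,B\}$. By \eqref{eq:peel} and
\eqref{eq:log},
\begin{equation}\label{eq:first}
 \sum_j\pi_{(e,j)}\le c\,T\,\ee^{2\eta\min\{k,B\}}.
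\end{equation}
In case (i) this is at most $0.99\,\ee^{2\eta(k+1)}\le0.99\,\ee^{0.0075}<1$.

In case (ii), put $B_0=k^{(1+\zeta^2)/4}$, so that $\eta B_0\to0$. If
$B\le B_0$, then \eqref{eq:first} is at most $0.99+o(1)$. For $B>B_0$ we use the
last term of \eqref{eq:log}. For every $\theta\ge0$, \eqref{eq:phi} gives
\[
 4\theta\varphi(Y)\le2\theta Y+2\theta Y^2\le\theta^2+(1+2\theta)Y^2 .
\]
Choose $\theta$ so that $4\mu\theta/(1+2\theta)=2\eta$. Then \eqref{eq:log}
yields $-\ln(1-cY)\le\varphi(Y)+\mu\theta^2$. Since $\mu\to1/24$, we have
$\theta=(12+o(1))\eta$ and $k\mu\theta^2=(\zeta^2/2+o(1))\ln k$. By
\eqref{eq:peel} and \eqref{eq:T},
\[
 \sum_j\pi_{(e,j)}\le c\,T\,\ee^{k\mu\theta^2}
 \le\ee\Bigl(\frac2{B_0}+\frac1J\Bigr)k^{\zeta^2/2+o(1)} .
\]
This tends to zero, because $\zeta^2/2<(1+\zeta^2)/4$. \qed
\end{proof}

\section{Matching Algorithm on Weighted Hypergraphs}\label{sec:algo}

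The algorithm has two parameters: an admissible ratio $c$ and an accuracy
$\gamma\in(0,1/10]$. Put $r_0=0$ if $\Delta=2^k$, and $r_0=\gamma/\Delta$
otherwise. To \emph{prune} a vector $x$ is to replace every coordinate with
$x_e<r_0p_e$ by zero. The first stage probes no edges.

\begin{itemize}
\item \textbf{Step 1 (Relaxation):} Find $x\in\cP$ maximizing $w\cdot x$ up to a
factor $1-\gamma$, and prune it.
\item \textbf{Step 2 (Scheduling):} Construct the schedule of $x$ as in
Section~\ref{sec:schedule}.
\end{itemize}

The second stage keeps a number $R_u$ for each vertex, initially $1$. For each
edge it keeps a number $\omega_e$, initially $0$, and an independent uniform
variable $U_e\in(0,1]$. Vertex $u$ is \emph{on track} at slice $\sigma$ if
$R_u\ge(1-\gamma/k)a_u(\sigma)$. We process the slices $\sigma=(e,j)$ in order.

\begin{itemize}
\item \textbf{Step 1 (Rate):} If all vertices of $e$ are free and on track, let
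$P_\sigma=(1-\gamma)y_\sigma/\prod_{u\in e}R_u$. Otherwise let $P_\sigma=0$.
\item \textbf{Step 2 (Probe):} Let
$\omega'=\omega_e+P_\sigma(1-p_e\omega_e)/p_e$. Probe $e$ if
$\omega_e<U_e\le\omega'$. The slice \emph{succeeds} if it matches $e$, and
\emph{fails} otherwise.
\item \textbf{Step 3 (Update):} Set $\omega_e=\omega'$, and multiply $R_u$ by
$1-P_\sigma$ for each $u\in e$.
\end{itemize}

\section{Analysis}\label{sec:analysis}

Define
\[
 \Lambda=4+2\ln(\Delta/\gamma),\qquad K=\exp(1+8\Lambda/\gamma^3),\qquad
 D=200\Delta^2/\gamma .
\]
We analyze the algorithm under the assumption
\begin{equation}\label{eq:delta}
 \delta\le\min\Bigl\{\frac{\gamma^2}{k^2K},\ \frac{\gamma^3}{224\,k^6D^2}\Bigr\}.
\end{equation}
Since $\Delta\ge k\ge2$, this follows from $\delta\le\Delta^{-C}$ for a suitable
$C=O(\gamma^{-3}\log(1/\gamma))$.

\medskip\noindent\textbf{Analysis of Stage 1:} We show that $\cP$ contains a
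vector of weight almost $\OPT$. First, pruning is harmless.

\begin{lemma}\label{lem:prune}
Pruning a vector $x$ decreases $w\cdot x$ by at most $\gamma\,\OPT$.
\end{lemma}

\begin{proof}
We may assume that $r_0>0$, so $\Delta=k(1+L)$. Order the edges of $G$ at
random, and keep each one that precedes all the other edges of $G$ meeting it.
This is a matching. By Jensen's inequality it contains $e$ with probability at
least $p_e/(1+kL)$. Hence $w\cdot p\le\Delta\,\OPT$, and pruning loses at most
$r_0\,w\cdot p\le\gamma\,\OPT$. \qed
\end{proof}

Let $M$ be a random matching, with indicators $M_e$ and marginals
$x_e=\PP(e\in M)$. Write $H$ for entropy and $I$ for mutual information. The
\emph{total correlation} of $M$ is
\[
 \TC(M)=\sum_eh(x_e)-H(M).
\]
We bound it from both sides.

\begin{lemma}\label{lem:upper}
If $M\subseteq G$ always, then $\TC(M)\le\sum_eb_e(x_e)$.
\end{lemma}

\begin{proof}
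The indicators $G_e$ are independent, and
$H(G\mid M)\le\sum_eH(G_e\mid M_e)$. Therefore
\[
 H(M)\ge I(M;G)\ge\sum_eI(M_e;G_e)=\sum_e\bigl(h(x_e)-p_eh(x_e/p_e)\bigr),
\]
which is the claim. \qed
\end{proof}

For the lower bound we expose $M$ in random order, as in the entropy proofs of
Bregman-type bounds~\cite{Rad,Luria}. We sum pairwise conditional informations,
as in correlation rounding~\cite{RT}.

\begin{lemma}\label{lem:lower}
Let $M$ be a random matching with marginals $x\le p$. There is a vector $z$ with
$0\le z\le x$ and $|z|\le\gamma^2\,\TC(M)/(8\Lambda)$ such that
\[
 \TC(M)\ge(1-\gamma)\sum_u\psi(x(u))-2\sum_ux(u)z(u)-\gamma^2|x| .
\]
\end{lemma}

\begin{proof}
For $t\in[0,1)$, let $S$ contain each edge independently with probability $t$,
independently of $M$. Write $M_S=(M_f)_{f\in S}$ and
$I_e(t)=\E_S\,I(M_e;M_{S\setminus\{e\}})$. Order the edges by independent uniform
times and apply the chain rule. This gives
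\[
 \TC(M)=\int_0^1\sum_eI_e(t)\,dt.
\]
Each $I_e$ is a polynomial with $I_e(0)=0$ and
\[
 I_e'(t)=\sum_{f\ne e}\E_S\,I(M_e;M_f\mid M_{S\setminus\{e,f\}})\ge0 .
\]
Monotonicity and integration by parts give, respectively,
\begin{equation}\label{eq:chain}
 \sum_eI_e(t)\le\frac{\TC(M)}{1-t},\qquad
 \TC(M)=\int_0^1(1-t)\sum_eI_e'(t)\,dt .
\end{equation}

Put $Z_e=\PP(e\in M\mid S,M_S)$ for $e\notin S$, and $Z_e=0$ for $e\in S$. The
indicators of two disjoint events with probabilities $\alpha,\alpha'$ have
mutual information at least $-\ln(1-\alpha\alpha')\ge\alpha\alpha'$. Indeed,
their joint law is supported on a set of product measure $1-\alpha\alpha'$.
Summing over ordered pairs of edges,
\begin{equation}\label{eq:pairs}
 (1-t)^2\sum_eI_e'(t)\ge\E\sum_{e\ne f,\ e\cap f\ne\emptyset}Z_eZ_f .
\end{equation}

Conditioning can destroy the codegree bound, so we truncate. Let $Z_e'=Z_e$ if
$Z_e\le Kx_e$, and $Z_e'=0$ otherwise. Define $z^t$ by
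$\E Z_e'=(1-t)(x_e-z_e^t)$, so that $0\le z^t\le x$. Given $e\notin S$, the
relative entropy of a Bernoulli$(Z_e)$ law from a Bernoulli$(x_e)$ law has mean
$I_e(t)$. It is nonnegative and at least $Z_e\ln(Z_e/x_e)-Z_e$. Hence
$I_e(t)\ge(\ln K-1)z_e^t$. By \eqref{eq:chain}, for $t\le1-\gamma$,
\[
 |z^t|\le\frac{\TC(M)}{\gamma(\ln K-1)}=\frac{\gamma^2\,\TC(M)}{8\Lambda}\,.
\]

Fix $u\in e$. The edges that contain $u$ and another vertex of $e$, including
$e$ itself, have total $Z'$-value at most $kK\delta$. Keeping only the pairs
that meet in exactly one vertex, we see that the sum on the right of
\eqref{eq:pairs} is at least
\[
 \sum_uZ'(u)^2-k^2K\delta\,|Z'|\ \ge\ \sum_uZ'(u)^2-\gamma^2|Z'| .
\]
Now $Z'(u)=0$ whenever $M\cap S$ covers $u$, an event of probability $t\,x(u)$.
By the Cauchy--Schwarz inequality, and since $1-t\,x(u)\ge1-t$,
\[
 \E Z'(u)^2\ge\frac{(1-t)^2(x(u)-z^t(u))^2}{1-t\,x(u)}
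 \ge\frac{(1-t)^2x(u)^2}{1-t\,x(u)}-2(1-t)x(u)z^t(u).
\]
Substituting into \eqref{eq:pairs} gives
\[
 (1-t)\sum_eI_e'(t)\ge\sum_u\frac{(1-t)x(u)^2}{1-t\,x(u)}
 -2\sum_ux(u)z^t(u)-\gamma^2|x| .
\]
Each term of the first sum on the right is nonincreasing in $t$, and its
integral over $[0,1]$ is $\psi(x(u))$. So its integral over $[0,1-\gamma]$ is at
least $(1-\gamma)\psi(x(u))$. Integrate over this interval and use
\eqref{eq:chain}. The vector $z^t$ is continuous in $t$, and we take for $z$ the
one that maximizes $\sum_ux(u)z^t(u)$ on the interval. \qed
\end{proof}

\begin{lemma}\label{lem:relax}
The vector $x$ computed in Stage 1 lies in $\cP$ and satisfies
$w\cdot x\ge(1-6\gamma)\OPT$.
\end{lemma}

\begin{proof}
Fix a maximum weight matching for each outcome of $G$. Let $q$ be its vector of
marginals after pruning, and let $M$ be the matching with the pruned edges
deleted. By Lemma~\ref{lem:prune}, $w\cdot q\ge(1-\gamma)\OPT$. Put
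\[
 \Psi(F)=\sum_u\psi(q_F(u)),\qquad
 \beta(F)=\sum_{e\in F}\bigl(b_e(q_e)+\gamma^2q_e\bigr).
\]
Let $A\ge1$ be the least number with $\Psi(F)\le A\beta(F)$ for all $F$. We
claim that $A\le1/(1-2\gamma)$. The point is that the error term in
Lemma~\ref{lem:lower} can be bounded in terms of $A$ itself.

For every $F$,
\begin{equation}\label{eq:Q}
 \sum_uq_F(u)^2\le2A\beta(F)\qquad\text{and}\qquad
 \sum_uq_F(u)^2\le A\Lambda|q_F| .
\end{equation}
The first inequality follows from \eqref{eq:phi}. If $r_0>0$ it implies the
second, because \eqref{eq:B} gives
$\beta(F)\le(2+\ln(\Delta/\gamma))|q_F|$. If $r_0=0$, then
$\sum_uq_F(u)^2\le k|q_F|$ and $k=\log_2\Delta\le\Lambda$.

Any $z$ with $0\le z\le q$ is a convex combination of vectors $q_F$. By
convexity, it satisfies $\sum_uz(u)^2\le A\Lambda|z|$.

Now apply Lemmas~\ref{lem:upper} and~\ref{lem:lower} to $M\cap F$. The resulting
vector $z$ has $|z|\le\gamma^2\beta(F)/(8\Lambda)$. By \eqref{eq:Q} and
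Cauchy--Schwarz,
\[
 2\sum_uq_F(u)z(u)\le2\sqrt{2A\beta(F)\cdot A\gamma^2\beta(F)/8}
 =\gamma A\beta(F).
\]
The two lemmas therefore give $(1-\gamma)\Psi(F)\le(1+\gamma A)\beta(F)$ for
every $F$. By minimality $(1-\gamma)A\le1+\gamma A$, which proves the claim.

Let $\rho=1-3\gamma$. By concavity of $h$, we have both
$b_e(\rho q_e)\ge\rho\,b_e(q_e)$ and
$b_e(\rho q_e)\ge q_eh(\rho)\ge3\gamma q_e$. So, by \eqref{eq:phi},
\[
 \sum_u\psi(\rho q_F(u))\le\frac{\rho^2\beta(F)}{1-2\gamma}
 \le\frac{\rho+\gamma/3}{1-2\gamma}\sum_{e\in F}b_e(\rho q_e)
 \le\sum_{e\in F}b_e(\rho q_e).
\]
Thus $\rho q\in\cP$, and the optimum over $\cP$ is at least $(1-4\gamma)\OPT$.
Approximate optimization leaves at least $(1-5\gamma)\OPT$. Pruning loses at
most a further $\gamma\,\OPT$ and stays in $\cP$. \qed
\end{proof}

\noindent\textbf{Analysis of Stage 2:} The \emph{history} at a slice records
which earlier slices succeeded. It determines $P_\sigma$ and the value
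$R_u(\sigma)$ of $R_u$ just before $\sigma$. Since
$(1-\gamma/k)^k\ge1-\gamma$, we always have $P_\sigma\le p_e\pi_\sigma$.

\begin{lemma}\label{lem:trial}
Given the history, slice $\sigma$ succeeds with probability $P_\sigma$.
\end{lemma}

\begin{proof}
Slice $\sigma=(e,j)$ increases $\omega_e$ by at most $\pi_\sigma$. Since $c$ is
admissible, $\omega'\le1$. A given history imposes a separate condition on each
of the independent pairs $(G_f,U_f)$. If $e$ is unmatched, the condition on $e$
is that $G_e=0$ or $U_e>\omega_e$. So the conditional probability of success is
$p_e(\omega'-\omega_e)/(1-p_e\omega_e)=P_\sigma$. \qed
\end{proof}

\begin{lemma}\label{lem:round}
Every slice $\sigma$ succeeds with probability at least $(1-\gamma)^2y_\sigma$.
\end{lemma}

\begin{proof}
We begin with bounds that hold for every history. Every slice $\tau$ satisfies
$\prod_{v\in\tau}a_v(\tau)^{-1}\le D$. If $r_0=0$, this is because the product
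is at most $3^k\le\Delta^2$. Otherwise $\pi_\tau\le1$ bounds it by
$J/(cr_0)\le D$. So $P_\tau\le Dy_\tau$, and for $u\ne v$,
\begin{equation}\label{eq:codeg}
 \sum_{\tau\ni u,v}y_\tau\le\delta,\qquad\sum_{\tau\ni u,v}P_\tau\le D\delta .
\end{equation}
The number $R_v$ decreases only when $v$ is on track, and $a_v$ is
nonincreasing. Hence $R_v(\tau)\ge(1-\gamma/k)(1-D\delta)a_v(\tau)$. By
\eqref{eq:delta},
\begin{equation}\label{eq:2D}
 \prod_{v\in\tau}R_v(\tau)^{-1}\le2D .
\end{equation}

Fix $\sigma=(e,j)$. Define a second law $\PP^*$ on histories. Under it, every
slice that meets $e$ fails, and every other slice $\tau$ succeeds with
conditional probability $P_\tau$. All rates and updates are computed from the
history as before. In the real process, $\sigma$ can succeed only if all earlier
slices meeting $e$ fail. So Lemma~\ref{lem:trial} gives
\begin{align*}
 \PP(\sigma\text{ succeeds})
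 &=\E^*\Bigl[P_\sigma\prod_{\tau<\sigma,\ \tau\text{ meets }e}(1-P_\tau)\Bigr]
 \ge\E^*\Bigl[P_\sigma\prod_{u\in e}R_u(\sigma)\Bigr]\\
 &=(1-\gamma)y_\sigma\,\PP^*(\text{all }u\in e\text{ are on track at }\sigma).
\end{align*}
It remains to show that, under $\PP^*$, a fixed $u\in e$ is off track with
probability at most $\gamma/k$.

Let $\mathcal T$ be the set of slices before $\sigma$ that meet $e$ exactly in
$u$. For $\tau\in\mathcal T$ put
\[
 W_\tau=\prod_{v\in\tau\setminus\{u\}}
 \frac{\mathbf 1[v\text{ is free at }\tau]}{R_v(\tau)}\,.
\]
Let $\xi=5k^3D\delta\le1/2$. We claim that $\E^*W_\tau\ge1$, and that
$\E^*W_\tau W_{\tau'}\le1+2\xi$ whenever $\tau$ and $\tau'$ share only $u$.

Both variables have the form
$W=\prod_{v\in O}\mathbf 1[v\text{ is free at }\tau_v]/R_v(\tau_v)$, where $O$
is a set of at most $2k$ vertices outside $e$. Call a slice $\lambda$
\emph{relevant} if it is disjoint from $e$ and contains some $v\in O$ with
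$\lambda<\tau_v$. The product
\[
 N=\prod_{\lambda\text{ relevant}}
 \frac{\mathbf 1[\lambda\text{ fails}]}{1-P_\lambda}
\]
is the final value of a martingale, so $\E^*N=1$. Under $\PP^*$, the variable
$W$ equals $N$ times further factors $(1-P_\lambda)^{-1}$. These come only from
slices with at least two vertices in $O\cup e$, and each occurs at most $k$
times. By \eqref{eq:codeg}, their rates, counted with multiplicity, sum to at
most $k\binom{3k}2D\delta\le\xi$. Thus $N\le W\le N/(1-\xi)$, and the claim
follows.

Let $\Sigma=\sum_{\tau\in\mathcal T}y_\tau W_\tau$ and
$Y=\sum_{\tau\in\mathcal T}y_\tau\le1-a_u(\sigma)$. By \eqref{eq:codeg}, the
pairs $\tau,\tau'$ that share a vertex other than $u$ have total weight
$\sum y_\tau y_{\tau'}\le k\delta$. For these pairs we use \eqref{eq:2D}, and
for the others the claim. We obtain $\E^*\Sigma\ge Y$ and
\[
 \E^*(\Sigma-Y)^2\le\E^*\Sigma^2-Y^2\le2\xi+4kD^2\delta\le14k^3D^2\delta .
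\]
Finally, $P_\tau R_u(\tau)\le y_\tau W_\tau$ for $\tau\in\mathcal T$. By
telescoping and \eqref{eq:codeg},
\[
 1-R_u(\sigma)=\sum_{\tau<\sigma,\ \tau\ni u}P_\tau R_u(\tau)
 \le\Sigma+kD\delta .
\]
If $u$ is off track, then $R_u(\sigma)<a_u(\sigma)-\gamma/(3k)$. As
$kD\delta\le\gamma/(12k)$, this forces $\Sigma-Y>\gamma/(4k)$. By Markov's
inequality and \eqref{eq:delta}, that has probability at most
$224k^5D^2\delta/\gamma^2\le\gamma/k$. \qed
\end{proof}

At most one slice of an edge succeeds, so $e$ is matched with probability at
least $(1-\gamma)^2cx_e$. Together with Lemma~\ref{lem:relax}, this proves the
following.

\begin{theorem}\label{thm:ratio}
If $c$ is admissible and \eqref{eq:delta} holds, the algorithm attains a
competitive ratio of at least $(1-8\gamma)c$.
\end{theorem}

Taking $c=1/2$ and $\gamma=\min\{1/10,\epsilon/4\}$ gives the ratio in
Theorem~\ref{thm:main}. For fixed $k$ we have $\Delta\le2^k$, so we may let
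$\gamma\to0$ as $\delta\to0$. Hence $c_k\ge c$ for every admissible $c$, and
Lemma~\ref{lem:budget} gives both lower bounds in Theorem~\ref{thm:sharp}.

\subsection{Running Time Analysis}

The schedule has at most $100k|E|$ slices, so constructing and executing it
takes polynomial time. It remains to optimize over $\cP$. Since $\psi$ is
convex, the function
\[
 F\longmapsto\sum_{e\in F}b_e(x_e)-\sum_u\psi(x_F(u))
\]
is submodular. Submodular minimization therefore gives a weak separation oracle
for $\cP$.

Also, $\cP$ contains the box $\prod_e[0,p_e/(3k|E|)]$. On this box the left side
of \eqref{eq:P} is at most $|x_F|$ by \eqref{eq:phi}, and the right side is at
least $|x_F|$ by \eqref{eq:B}. So the ellipsoid method~\cite{GLS}, applied in
the coordinates $x_e/p_e$, finds a feasible point within a factor $1-\gamma$ of
the optimum in polynomial time. The bounds in Lemma~\ref{lem:budget} have
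constant slack, so it suffices to test \eqref{eq:peel} to finite precision. This
completes the proof of Theorem~\ref{thm:main}.

\subsection{The Upper Bound}

Consider the complete $k$-uniform hypergraph on $n$ vertices, with unit weights
and all probabilities equal to $p=L/\binom{n-1}{k-1}$. We fix $k$ and $L$ and
let $n\to\infty$. The codegree $L(k-1)/(n-1)$ then tends to zero. We first bound
every algorithm, and then the omniscient optimum.

\begin{lemma}\label{lem:online}
If $kL\ge1$, the expected number of edges matched by any algorithm is at most
\[
 \frac nk\Bigl(1-(kL)^{-1/k}+\frac1k\Bigr)+1 .
\]
\end{lemma}

\begin{proof}
Let $a=(kL)^{-1/k}$. Condition on everything the algorithm has seen when it
matches its $\lceil(1-a)n/k\rceil$-th edge, if it does so. At most $an$ vertices
are then free. Each unprobed edge among them is still present with probability
$p$. So the expected number of further matches is at most
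$p\,a^k\binom nk=a^knL/k=n/k^2$. \qed
\end{proof}

\begin{lemma}\label{lem:offline}
Let $t\in(0,1)$, $\kappa=k\varphi(t)$ and $L=t\ee^\kappa$. As $n\to\infty$,
\[
 \OPT\ge\bigl(1-\sqrt2\,\ee^{-\kappa/4}-o(1)\bigr)\frac{tn}k\,.
\]
\end{lemma}

\begin{proof}
Let $m=\lfloor tn/k\rfloor$, and let $X$ count the matchings of size $m$ in $G$.
In the complete hypergraph, let $M_0$ be a fixed matching of size $m$ and $M$ a
uniformly random one. Then
\begin{align*}
 \frac{\E X^2}{(\E X)^2}=\E\,p^{-|M\cap M_0|}
 &\le\sum_{F\subseteq M_0}p^{-|F|}\,\PP(F\subseteq M)\\
 &=\sum_{j=0}^m\binom mj\prod_{i=0}^{j-1}\frac{m-i}{p\binom{n-ki}k}\,.
\end{align*}
Uniformly for $i<m$, the $i$-th factor is at most
$(1+o(1))\ee^{-\kappa}(1-ti/m)^{-k}$. Put $j=\alpha m$. By \eqref{eq:phi},
\[
 -k\sum_{i<j}\ln(1-ti/m)\le km\,\psi(t\alpha)/t\le\kappa m\alpha^2 .
\]
So the $j$-th term is at most
$\exp\bigl(m[h(\alpha)-\kappa\alpha(1-\alpha)]+o(m)\bigr)$. With
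$\alpha'=\min\{\alpha,1-\alpha\}$, the bracket is at most
$\alpha'(1+\ln(1/\alpha')-\kappa/2)\le\ee^{-\kappa/2}$. By the second moment
method, the matching number $\nu$ of $G$ satisfies
\[
 \PP(\nu\ge m)\ge\exp\bigl(-m\ee^{-\kappa/2}-o(m)\bigr).
\]

Deleting one edge lowers $\nu$ by $0$ or $1$, and at most $\nu$ edges lower it.
Thus $\nu$ is a self-bounding function of independent variables. For such
functions, \cite[Theorem~6.12]{BLM} gives
\[
 \PP(\nu\ge\E\nu+s)\le\exp\Bigl(-\frac{s^2}{2\E\nu+2s/3}\Bigr)\qquad(s>0).
\]
If $s=m-\E\nu$ is positive, the right side is at most $\exp(-s^2/(2m))$.
Comparing the two bounds gives $s\le(\sqrt2\,\ee^{-\kappa/4}+o(1))m$. \qed
\end{proof}

\begin{proof}[of the upper bound in Theorem~\ref{thm:sharp}]
For large $k$, take $t=\sqrt{12\ln k/k}$ and $L$ as in Lemma~\ref{lem:offline}.
Since $\varphi(t)=t/2+t^2/6+O(t^3)$,
\[
 1-(kL)^{-1/k}=1-\exp\Bigl(-\varphi(t)-\frac{\ln(kt)}k\Bigr)
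 \le\frac t2+\frac{t^2}{24}+O(t^3)+\frac{\ln(kt)}k\,.
\]
Also $\kappa\ge kt/2$, so $\ee^{-\kappa/4}=o(1/k)$. Letting $n\to\infty$ in the
two lemmas gives
\[
 c_k\le\frac12+\frac t{24}+\frac{1+\ln(kt)}{kt}+O\Bigl(\frac{\ln k}k\Bigr).
\]
The second and third terms are each $(1+o(1))\sqrt{\ln k/(48k)}$. Their sum is
$(1+o(1))\sqrt{\ln k/(12k)}$, as required. \qed
\end{proof}

\end{document}
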